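\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}

\def\mD{\mathcal{D}}
\def\mE{\mathcal{E}}
\def\mF{\mathcal{F}}
\def\mM{\mathcal{M}}
\def\mP{\mathcal{P}}
\def\mT{\mathcal{T}}
\def\bT{\mathbf{T}}
\def\bV{\mathbf{V}}
\def\bR{\mathbf{R}}
\def\bn{\mathbf{n}}
\def\ve{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Nonnegative scalar curvature on foliations]{Nonnegative scalar curvature on foliations: the flat leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an enlargeable foliation of nonnegative leafwise scalar curvature on a closed manifold has a flat leaf, with no spin condition and no restriction on the dimensions. There may be only one such leaf.
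\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s0}

The theorem of Gromov and Lawson \cite{GL80}, \cite{GL83} on closed enlargeable spin manifolds has two parts. Such a manifold admits no metric of positive scalar curvature, and each of its metrics of nonnegative scalar curvature is flat. Zhang \cite{Z} carried the first part over to foliations. Our purpose is to determine what becomes of the second.

Throughout, $M$ is a closed smooth manifold of dimension $n$ and $F\subseteq TM$ is a smooth integrable subbundle of rank $p$. For a metric $g^F$ on $F$, we write $k^F$, $\Ric^F$ and $R^F$ for the scalar, Ricci and Riemann curvatures of the leaves.

\begin{defn}\label{t0.1}
Consider triples formed by an oriented $n$-manifold $\widetilde M$, a local diffeomorphism $\widetilde M\to M$, and a smooth map $f:\widetilde M\to S^n(1)$ of non-zero degree which takes a single value outside a compact set. Pull $F$ and $g^F$ back to $\widetilde M$. Then $(M,F)$ is called
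\begin{itemize}
\item[(a)] \emph{locally enlargeable} if for every $\ve>0$ some triple satisfies $|f_*X|\le\ve|X|$ for all $X\in F$;
\item[(b)] \emph{enlargeable} \cite{Z} if this can be achieved with coverings $\widetilde M\to M$;
\item[(c)] \emph{area enlargeable} (cf. \cite{SWZ}) if for every $\ve>0$ some triple, with $\widetilde M\to M$ a covering, satisfies $|f_*X\wedge f_*Y|\le\ve|X\wedge Y|$ for all $X,Y\in F$.
\end{itemize}
\end{defn}

These notions do not depend on $g^F$, and (b) implies both (a) and (c). The use of local diffeomorphisms in (a) is modelled on Gromov's iso-enlargeability \cite{Gr18}. Our main result is the following.

\begin{thm}\label{t0.2}
Suppose that $k^F\ge0$ on $M$.

{\rm (i)} If $(M,F)$ is enlargeable, or only area enlargeable, then some leaf of $F$ is flat.

{\rm (ii)} Some leaf of $F$ is flat if and only if $(M,F)$ is locally enlargeable.
\end{thm}

Zhang's theorem \cite[Theorem 0.2]{Z} excludes $k^F>0$ on an enlargeable foliation when $TM$ or $F$ is spin. Benameur and Heitsch \cite{BH} obtained the case of spin $F$ with Hausdorff homotopy groupoid. Extensions to noncompact manifolds and to area contracting maps are due to Su and Zhang \cite{SZ} and to Su, Wang and Zhang \cite{SWZ}, and quantitative versions are given in \cite{Ch}, \cite{ChS}. All of these assume a spin condition. For $F=TM$, the spin condition on enlargeable manifolds is removed in \cite{CS}, \cite{BZ}; see also \cite{O1}. Theorem \ref{t0.2} excludes $k^F>0$ without any spin condition, and it treats the borderline case $k^F\ge0$. To our knowledge the existence of a flat leaf is new even when $TM$ and $F$ are both spin.

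The flat leaves form a closed set. So if all leaves are dense, Theorem \ref{t0.2}(i) shows that all leaves are flat. One would like to have this conclusion in general, but it fails, even on tori.

\begin{thm}\label{t0.3}
{\rm (i)} The torus $T^4$ has a real analytic foliation with a metric such that $k^F\ge0$ everywhere and $k^F>0$ on an open dense set.

{\rm (ii)} The manifold $T^4\times S^4$ has a real analytic enlargeable foliation with a metric such that one leaf is flat and $k^F>0$ on all other leaves.
\end{thm}

When $F=TM$, one gets flatness by deforming the metric along its Ricci tensor \cite{KW} and then applying the splitting theorem \cite{CG}. For a foliation, the deformation only yields a Ricci flat leaf, and there is no evident way to pass enlargeability on to such a leaf. The difficulty is to exclude leaves covered by a product such as $\bR^k\times K3$. These carry parallel spinors, so the Lichnerowicz formula gives no positivity near them.

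Our proof starts, as in \cite{Co}, \cite{Z17} and \cite{Z}, from the Connes fibration. We then stretch the metric many times over a parameter manifold. This strategy, with its telescoping traces and its logarithmic dependence on the number of coordinates, comes from \cite{O1} and \cite{O2}; the particular stretching that we need is proved here. Finally we descend through hypersurfaces as in Schoen--Yau \cite{SY} and Gromov \cite{Gr18}. For the singularities of these hypersurfaces we rely on Bi's preprint \cite{Bi}, which adapts \cite{O2}. The new ingredient is Proposition \ref{t1.6}. It turns the full curvature tensor of a Ricci flat leaf into a gain of scalar curvature, of a size independent of the number of steps and of the dimension in which they are performed.

Theorem \ref{t0.2} is proved in Section \ref{s1} and Theorem \ref{t0.3} in Section \ref{s2}.

\section{Proof of Theorem \ref{t0.2}}\label{s1}

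Sections \ref{s1.1} and \ref{s1.2} provide two operations on Riemannian manifolds. Sections \ref{s1.3} and \ref{s1.4} show how they detect the curvature of the leaves. Sections \ref{s1.5} and \ref{s1.6} construct the manifold to which they are applied, and Section \ref{s1.7} concludes. Tensors are measured in the Hilbert--Schmidt norm.

\subsection{Stretching a metric}\label{s1.1}

Let $(W,g)$ be a Riemannian manifold with scalar curvature $k_g$. For a one-form $\xi$, set
$$k(g,\xi)=k_g+2\Div\xi-|\xi|^2 .$$
For compactly supported Lipschitz functions $v$, integration by parts gives
\begin{align}\label{1.1}
Q(v):=\int\left(4|dv|^2+k_gv^2\right)=\int\left(|2\,dv+v\xi|^2+k(g,\xi)v^2\right).
\end{align}
Let $K$ be a compact subset of the interior of $W$, and let $w$ be continuous. We write \emph{$g\succ w$ on $K$} if the following equivalent conditions hold.
\begin{itemize}
\item[(a)] $k(g,d\varphi)>w$ on $K$ for some smooth function $\varphi$.
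\item[(b)] $k(g,\xi)>w$ on $K$ for some smooth one-form $\xi$.
\item[(c)] For some $\ve>0$ and some neighborhood of $K$, one has $Q(v)\ge\int(w+\ve)v^2$ for all $v$ supported in that neighborhood.
\end{itemize}
Here (b) implies (c) by (\ref{1.1}). To get (a) from (c), replace $w$ by a smooth function between $w$ and $w+\ve$. Then take $\varphi=-2\log v$ near $K$, where $v>0$ is a first Dirichlet eigenfunction of $-4\Delta+k_g-w$ on each component of a smaller neighborhood.

Given a one-form $\alpha$, we use the notation
\begin{align}\label{1.2}
g'=g+\alpha\otimes\alpha,\quad c=\left(1+|\alpha|^2\right)^{-\frac12},\quad X=c\,\alpha^\sharp,\quad a^2=|c\nabla\alpha|^2_{g'}+|d\alpha|_{g'}^2,
\end{align}
where $\nabla$ and $\sharp$ refer to $g$. Note that $g'^{-1}=g^{-1}-X\otimes X$.

\begin{lemma}\label{t1.1}
Let $m\ge14$, $m\equiv2\bmod4$, and $\theta=1/m$. Let $W$ be closed, let $\varphi$ and $u_0$ be smooth functions with $|du_0|\le\Lambda$, and let $R>0$. There are a smooth function $u$ and smooth one-forms $\alpha$, $\xi$ such that $|u-u_0|<R$, $|du|_{g'}\le1$ and
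\begin{align}\label{1.3}
k(g',\xi)\ge k(g,d\varphi)+\frac\theta4a^2-\frac{C\Lambda}{\theta R^2}\,|du_0|\left((Xu_0)^2+2^{-m}\right),
\end{align}
where $C$ is an absolute constant. They depend smoothly on $(g,\varphi,u_0)$.
\end{lemma}

\begin{proof}
Define functions of $\ell\ge0$ by
$$c=(1+\ell^m)^{-\theta},\qquad b=1-c^m,\qquad \delta=1-c,\qquad s=\sqrt{1-c^2},$$
$$\rho=\frac{\theta c^2b}{\delta},\qquad J(\ell)=\exp\left(-\int_\ell^\infty\rho(r)\frac{dr}r\right).$$
A dot denotes the derivative in $t=\log\ell$, so that $\dot c=-bc$ and $\dot J=\rho J$. One has $\theta b\le\delta\le b$ and $\delta\le s^2\le2\delta$. Hence $\rho\le\min(1,\ell^{-2})$ and $\frac12\min(1,\ell)\le J\le1$. Also, $J/\ell$ is a smooth positive function of $\ell^m$.

Let $\Theta:(-R,R)\to\bR$ be the odd solution of
$$\Theta'=\ve_1\Theta^2+\ve_2,\qquad \ve_1=\frac{\theta}{32\Lambda},\quad \ve_2=\frac{\pi^2}{4\ve_1R^2}.$$
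It is a diffeomorphism. With $\ell=|du|$ and $\bn=\nabla u/\ell$, consider the elliptic equation
\begin{align}\label{1.4}
\Div(J\bn)-J\,\bn\varphi=\Theta(u-u_0).
\end{align}
Where $du\ne0$, let $A$ be the second fundamental form of the level sets of $u$, and let $d^\top$, $\Delta^\top$ act along them. Set $H=\tr A-\bn\varphi$ and $z=\bn t$. Writing $\Theta$ also for the right side of (\ref{1.4}), we have
\begin{align}\label{1.5}
\Theta=J(H+\rho z),\qquad \bn\Theta=\left(\ve_1\Theta^2+\ve_2\right)(\ell-\bn u_0).
\end{align}

To solve (\ref{1.4}), replace $u_0$ by $\tau u_0$ with $0\le\tau\le1$. Comparison with $\tau u_0$ at the extrema of $u-\tau u_0$ bounds $|\Theta|$. At a positive maximum of $\ell$ one has $dt=0$, $\bn z\le0$ and
$$\bn H=\Delta^\top t-|A|^2-(\Ric+\nabla^2\varphi)(\bn,\bn).$$
Thus $\bn\Theta\le\max|\Ric+\nabla^2\varphi|$ there, and (\ref{1.5}) bounds $\ell$. The equation is therefore uniformly elliptic on its solutions, and all higher derivatives are bounded \cite[Chapters 6 and 13]{GT}. The linearization is invertible because $\Theta'>0$. The continuity method, starting from $u=0$, gives a solution. It is unique by the maximum principle and depends smoothly on the data.

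Set $\omega=1-\theta\delta$, $y=1-c\omega=\delta(1+\theta c)$, and
$$\alpha=\frac sc\,\bn^\flat,\qquad \widetilde H=\omega H-\frac{y\rho z}c,\qquad \xi=d\varphi+b\,d^\top t+\Big(H-\frac{\widetilde H}c\Big)\bn^\flat .$$
Then $c$ agrees with (\ref{1.2}), $X=s\bn$, and $|du|_{g'}=c\ell\le1$. The form $\alpha$ is a smooth multiple of $\ell^{m/2-1}du$, and $\xi-d\varphi$ is $\ell^{m-4}$ times a smooth form. So both are smooth, and (\ref{1.3}) is trivial where $du=0$.

Elsewhere, write $g=e^{-2t}du^2+g_u$. The formula for the scalar curvature of such a metric gives
$$k(g,d\varphi)=k\left(g_u,d^\top(\varphi+t)\right)-|d^\top t|^2-|A|^2-2\,\bn H-H^2 .$$
For $(g',\xi)$ the first term on the right is unchanged, while $d^\top t$, $A$, $\bn$, $H$ become $(1-b)d^\top t$, $cA$, $c\bn$, $\widetilde H$. Since $c\widetilde H=H-y\Theta/J$, we obtain
\begin{align}\label{1.6}
k(g',\xi)-k(g,d\varphi)\ge b|d^\top t|^2+s^2|A|^2+\frac{2y}J\,\bn\Theta+\mathcal Q,
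\end{align}
where
\begin{align*}
\mathcal Q&=2\Theta\,\bn(y/J)+2\widetilde H\,\bn c+H^2-\widetilde H^2\\
&=(1-\omega^2)H^2+2\theta bc\big(c+(1-\theta)y\big)Hz+\rho\Big(2b(1+\theta c^2)-y\rho\big(2+yc^{-2}\big)\Big)z^2 .
\end{align*}
Here $1-\omega^2\ge\frac32\theta\delta$ and $0\le c+(1-\theta)y\le1$. The coefficient of $z^2$ is at least $\rho b(2-6\theta)\ge\frac32\rho b$. As $\bn c=-bcz$, it follows from (\ref{1.5}) that
\begin{align}\label{1.7}
\mathcal Q\ge\frac\theta2\Big(\delta H^2+\frac{(\bn c)^2}\delta\Big)\ge\frac\theta4\,\frac{(\bn c)^2}{\delta}+\frac\theta8\,\frac{\delta\Theta^2}{J^2}.
\end{align}

Next, $c\nabla\alpha=-(sc)^{-1}dc\otimes\bn^\flat+s\nabla\bn^\flat$ and $d\alpha=(bs^{-2}-1)\,d^\top t\wedge\alpha$. Also $|\bn^\flat|_{g'}=c$, $|\alpha|_{g'}=s$ and $|\nabla\bn|^2=|A|^2+|d^\top t|^2$. Hence
\begin{align}\label{1.8}
a^2\le(3m+6)\,b\,|d^\top t|^2+s^2|A|^2+(\bn c)^2/\delta .
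\end{align}

Finally, $\bn\Theta\ge0$ unless $\bn u_0>\ell$. In that case (\ref{1.5}) and the choice of $\ve_1$ give
$$\frac{2y}J\,\bn\Theta\ge-\frac\theta8\,\frac{\delta\Theta^2}{J^2}-4\ve_2|du_0|\frac\delta J .$$
If $\ell\le\frac12$, then $\delta/J\le4\cdot2^{-m}$. If $\bn u_0>\ell\ge\frac12$, then $\delta/J\le4s^2\le16(Xu_0)^2$. Together with (\ref{1.6})--(\ref{1.8}), this proves (\ref{1.3}).
\end{proof}

\subsection{Passing to a hypersurface}\label{s1.2}

Let $W$ be a compact oriented Riemannian $d$-manifold with boundary. As in \cite[Definition 4.1]{Bi}, a \emph{cubical datum} on $W$ consists of continuous functions $\Phi_j:W\to[-\infty,\infty]$, smooth functions $\sigma_j>0$ and open sets $U_j^\pm$, for $1\le j\le d$, with the following properties.
\begin{itemize}
\item Where $\Phi_j$ is finite, it is locally Lipschitz and $2|d\Phi_j|\le\Phi_j^2+\sigma_j$.
\item $\Phi_j=\pm\infty$ near the closure of $U_j^\pm$, and the sets $U_j^\pm$ cover $\partial W$.
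\item The map $(\Phi_1,\dots,\Phi_d)$ to the cube $[-\infty,\infty]^d$ has non-zero degree.
\end{itemize}
Its \emph{core} is $K=W\setminus\bigcup_j(U_j^+\cup U_j^-)$.

The next lemma is \cite[Proposition 4.6]{Bi}, with a variable lower bound and with two nonnegative terms retained.

\begin{lemma}\label{t1.2}
Suppose that $d\ge2$ and $g\succ w+\sigma_d$ on $K$. There is a smooth compact two-sided hypersurface $W'\subset W$ with a cubical datum $(\Phi_j',\sigma_j',U_j'^\pm)_{j<d}$, such that $\sigma_j'\ge\sigma_j$, its core $K'$ lies in $K$, and
$$g|_{W'}\succ w+|A|^2+2\sum_{j<d}(\sigma_j'-\sigma_j)\quad\text{on }K'.$$
Here $A$ is the second fundamental form of $W'$.
\end{lemma}

\begin{proof}
We use \cite[Section 4]{Bi} with the dimension parameter there equal to $\infty$. Choose $\varphi$ and $\ve>0$ with $k(g,d\varphi)>w+\sigma_d+4\ve$ on $K$, and extend $g$, $\varphi$ to a closed manifold. The construction in \cite[Lemma 4.2]{Bi} uses no curvature assumption. It gives a smooth function $\Phi$ with $2|d\Phi|<\Phi^2+\sigma_d+\ve$ on $K$, and a minimizer of $\int_{\partial^*\Omega}e^{-\varphi}-\int_\Omega\Phi e^{-\varphi}$ whose boundary $\Sigma$ separates $U_d^+$ from $U_d^-$. Let $v$ be supported in the regular part of $\Sigma$, near $K$. The second variation formula and the Gauss equation give
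\begin{align}\label{1.9}
\int_\Sigma\left(2|dv|^2+k(g|_\Sigma,d\varphi)v^2\right)e^{-\varphi}\ge\int_\Sigma\left(w+|A|^2+3\ve\right)v^2e^{-\varphi}.
\end{align}

Now \cite[Proposition 4.4]{Bi} produces $\Phi_j'$, $\sigma_j'\ge\sigma_j$ and $U_j'^\pm\supseteq U_j^\pm$, for $j<d$, such that the sets $U_j'^\pm$ cover the singular points of $\Sigma$ in $W$ and
\begin{align}\label{1.10}
\int_\Sigma\sum_{j<d}(\sigma_j'-\sigma_j)v^2e^{-\varphi}\le\mathcal Q(v).
\end{align}
Its proof, including \cite[Lemma 4.3]{Bi}, uses only the following bounds on the quadratic form $\mathcal Q$, with norms in $L^2(\Sigma,e^{-\varphi})$ and some constant $C$:
$$\mathcal Q(v)\ge\tfrac\ve2\|v\|^2,\qquad \|dv\|^2-C\|v\|^2\le\mathcal Q(v)\le2\|dv\|^2+C\|v\|^2 .$$
We may thus take $\mathcal Q(v)=\|dv\|^2+\ve\|v\|^2$.

Finally, the proof of \cite[Proposition 4.6]{Bi} alters $\Sigma$ inside the sets $U_j'^\pm$ to a smooth hypersurface $W'$. It agrees with $\Sigma$ near $K'$, and the new functions form a cubical datum on it. Add twice (\ref{1.10}) to (\ref{1.9}). By (\ref{1.1}), applied to $ve^{-\varphi/2}$, this is condition (c) of Section \ref{s1.1}.
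\end{proof}

\subsection{Framings}\label{s1.3}

Extend $g^F$ to a metric on $TM$. Let $\nabla^F$ be the projection to $F$ of its Levi-Civita connection, and set $C_0=p\max|R^F|+1$.

A \emph{framing} of $(W,g)$ consists of a smooth map $\pi:W\to M$, a Euclidean bundle $\mE=\pi^*F\oplus\mE_1$ with a Euclidean connection $\pi^*\nabla^F\oplus\nabla^{\mE_1}$, and an isometric injection $\iota:TW\to\mE$. We require that
\begin{align}\label{1.11}
\Big|\sum_{i,j}\left\langle R^\mE(e_i,e_j)\iota e_j,\iota e_i\right\rangle\Big|\le C_0\quad\text{whenever }\sum_ie_i\otimes e_i\le g^{-1}.
\end{align}
Let $\lambda:TW\to\pi^*F$ be the first component of $\iota$, and let $P=\lambda\lambda^*$. Then $0\le P\le1$. Set $B(u,v)=(\nabla_u\iota)v$. Let $B^\perp$ be the component of $B$ normal to $\iota(TW)$, and put
$$B^\top(u,v,x)=\langle B(u,v),\iota x\rangle,\qquad T(u,v,x)=B^\top(u,v,x)-B^\top(v,u,x).$$
As $B^\top$ is skew in its last two arguments,
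\begin{align}\label{1.12}
2B^\top(u,v,x)=T(u,v,x)-T(v,x,u)+T(x,u,v).
\end{align}
We define
$$\beta=|B^\perp|^2+6|T|^2+|d\pi-\lambda|^2 ,$$
so that $|B|^2\le\beta$.

From now on $e_i$ is an orthonormal frame. Set $\tau=\sum_iB(e_i,e_i)$ and $\mD v=2\iota\nabla v+v\tau$. Contracting the Ricci identity for $\iota$ gives
$$k_g=\sum_{i,j}\left\langle R^\mE(e_i,e_j)\iota e_j,\iota e_i\right\rangle-2\Div(\iota^*\tau)+|\tau|^2-\sum_{i,j}\langle B(e_i,e_j),B(e_j,e_i)\rangle .$$
Hence, for compactly supported $v$,
\begin{align}\label{1.13}
Q(v)\ge\int\left(|\mD v|^2-(C_0+\beta)v^2\right).
\end{align}
For a section $\zeta$ of $\pi^*F$, the divergence theorem applied to $v^2\lambda^*\zeta$ gives
\begin{align}\label{1.14}
\int v^2\sum_i\langle\nabla_{e_i}\zeta,\lambda e_i\rangle=-\int v\,\langle\mD v,\zeta\rangle .
\end{align}

A \emph{move} replaces a framed manifold $(W,g)$ by a framed manifold $(W',g')$ in one of two ways.
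\begin{itemize}
\item A \emph{stretch} has $W'=W$, $g'=g+\alpha\otimes\alpha$, $\mE'=\mE\oplus\bR$ and $\iota'=(\iota,\alpha)$. Here $c$, $X$, $a$ are as in (\ref{1.2}).
\item A \emph{cut} restricts everything to a two-sided hypersurface $W'$. Here $X$ is its unit normal and $a=|A|$.
\end{itemize}
In both cases the new inverse metric is $g^{-1}-X\otimes X$. So (\ref{1.11}) is preserved, and
$$P'=P-Y\otimes Y,\qquad\text{where }Y=\lambda X .$$

\begin{lemma}\label{t1.3}
For every move, $\beta'+|\nabla Y|^2_{g'}\le\beta+16a^2$.
\end{lemma}

\begin{proof}
Let $\nu=(\iota X,-c)$ for a stretch and $\nu=\iota X$ for a cut. It is a unit vector, and together with the old normal bundle it spans the new one. Set $\mathcal A(u,v)=\langle\nabla_u\nu,\iota'v\rangle$. Then $B'^\perp=B^\perp-\mathcal A\,\nu$, and the normal component of $\nabla\nu$ is $B^\perp(\cdot,X)$. As $Y$ is the component of $\nu$ in $\pi^*F$, we get
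\begin{align}\label{1.15}
|B'^\perp|_{g'}^2+|\nabla Y|_{g'}^2\le|B^\perp|^2+2|\mathcal A|_{g'}^2 .
\end{align}
Moreover, $\mathcal A-B^\top(\cdot,X,\cdot)$ equals $c\nabla\alpha$ for a stretch and $A$ for a cut.

For a stretch, $T'=T+d\alpha\otimes\alpha$. Since $\iota'(TW)\oplus\bR\nu=\iota(TW)\oplus\bR$,
$$|T'(u,v,\cdot)|^2_{g'}+\big(T(u,v,X)-c\,d\alpha(u,v)\big)^2=|T(u,v,\cdot)|^2+d\alpha(u,v)^2 .$$
Summing over a $g'$-orthonormal basis gives
$$|T'|^2_{g'}+|T(X,\cdot,\cdot)|^2_{g'}+\tfrac12|T(\cdot,\cdot,X)|^2_{g'}\le|T|^2+2a^2 .$$
For a cut this inequality is obvious. With (\ref{1.12}), it yields
$$|\mathcal A|^2_{g'}\le2a^2+3\left(|T|^2-|T'|^2_{g'}+2a^2\right).$$
Insert this in (\ref{1.15}), and note that $|d\pi-\lambda|$ does not increase.
\end{proof}

\subsection{The contribution of the Ricci flat leaves}\label{s1.4}

For $x\in M$, an endomorphism $0\le P\le1$ of $F_x$, a vector $Y\in F_x$ and $r\ge0$, define the tensor $I_r=I_r(x,P,Y)$ by
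$$I_r(v_1,\dots,v_{r+2})=\left(\nabla^rR^F\right)(Pv_1,\dots,Pv_{r+2})\cdot(Y\otimes P).$$
The derivatives are taken along the leaf, and skew endomorphisms of $F$ act on tensors as derivations.

\begin{lemma}\label{t1.4}
For every $r$ and $\ve>0$ there is a constant $C_{r,\ve}$ with the following property. For every framed manifold $W$, of any dimension, every section $Y$ of $\pi^*F$ and every compactly supported $v$,
$$\int|I_r(\pi,P,Y)|^2v^2\le\ve\int|Y|^2\left(v^2+|\mD v|^2\right)+C_{r,\ve}\int\left(|\nabla Y|^2+\beta|Y|^2\right)v^2 .$$
\end{lemma}

\begin{proof}
Set $h^2=|\nabla Y|^2+\beta|Y|^2$, and let $N_1^2$, $N_2^2$ be the two integrals on the right. All constants below are independent of $W$, because $|\lambda|^2\le p$, $|\nabla\lambda|^2\le\beta$ and $|d\pi-\lambda|^2\le\beta$.

Let $S=Y\otimes P$ and $\Omega(u,u')=R^F(u,u')\cdot S$ for $u,u'\in\pi^*F$. Then $|\nabla S|=O(h)$ and $|\nabla\Omega|=O(|Y|+h)$. Define $\zeta$ by $\langle\zeta,u\rangle=\sum_j\langle\Omega(u,\lambda e_j),\nabla_{e_j}S\rangle$, so that $|\zeta|=O(|Y|h)$. As $\Omega$ is skew, only the curvature of $\pi^*\nabla^F$ appears when the second derivatives of $S$ are contracted with it. Thus
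$$\sum_i\langle\nabla_{e_i}\zeta,\lambda e_i\rangle=\frac12\sum_{i,j}|\Omega(\lambda e_i,\lambda e_j)|^2+O\left(|Y|h+h^2\right).$$
The last sum is at least $|I_0|^2$, since $P^2\le P$. By (\ref{1.14}),
$$\|I_0v\|^2\le C(N_1+N_2)N_2 .$$

Next define $\zeta$ by $\langle\zeta,u\rangle=\langle I_r,I_{r+1}(u,\dots)\rangle$. Up to $O(h)$, the derivative of $I_r$ along $e_i$ is obtained by differentiating only $\nabla^rR^F$, along $\lambda e_i$. Therefore
$$\sum_i\langle\nabla_{e_i}\zeta,\lambda e_i\rangle=|I_{r+1}|^2+O\big(|Y|h+|Y||I_r|\big).$$
Now (\ref{1.14}) gives $\|I_{r+1}v\|^2\le C_rN_1(\|I_rv\|+N_2)$. The lemma follows by induction on $r$.
\end{proof}

Let $Z$ be the union of the Ricci flat leaves. It is compact, being the complement of the saturation of an open set.

\begin{lemma}\label{t1.5}
Suppose that no leaf is flat. There are a continuous function $\phi(x,P)\ge0$ and constants $r_*$, $C$ such that

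{\rm (i)} $\phi(x,P)=0$ if $\tr P\le1$;

{\rm (ii)} every leaf in $Z$ contains a point $x$ with $\phi(x,1)>0$;

{\rm (iii)} if $P\ge0$ and $P+Y\otimes Y\le1$, then
$$\phi(x,P+Y\otimes Y)-\phi(x,P)\le C\sum_{r\le r_*}|I_r(x,P,Y)|^2 .$$
\end{lemma}

\begin{proof}
A leaf in $Z$ has polynomial volume growth, so its closure supports a non-zero holonomy invariant measure \cite{Pl}. By \cite[Theorem 5.1]{AF}, almost every leaf for this measure is the product of a compact manifold and a Euclidean space. By \cite{CG}, the universal cover of such a leaf is $\bR^k\times N$, with $N$ compact, simply connected and Ricci flat. As the leaf is not flat, $l=\dim N\ge2$.

The metric of $N$ is real analytic, and its isometry group is finite by Bochner's theorem (cf. \cite{Be}). Choose a point $x_0$ of the leaf with a lift whose $N$-coordinate is fixed by no non-trivial isometry of $N$. Let $\Pi$ be the orthogonal projection of $F_{x_0}$ onto $TN$. We claim that
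\begin{align}\label{1.16}
\tr(\Pi P)\ge l-\tfrac32\ \text{ and }\ I_r(x_0,P,Y)=0\text{ for all }r\quad\Longrightarrow\quad\Pi Y=0 .
\end{align}

Assume that $Y\ne0$, and let $V=\Pi({\rm Im}\,P)$. The trace bound gives $\dim V\ge l-1$. A skew endomorphism which annihilates $Y\otimes P$ annihilates $Y$ and commutes with $P$. So all operators $(\nabla^rR^N)(v_1,\dots,v_{r+2})$ with $v_i\in V$ preserve $V$ and annihilate $\Pi Y$.

Suppose that $\dim V=l-1$. By Cartan's criterion and analyticity, $V$ is tangent to a germ of a totally geodesic hypersurface (cf. \cite[Chapter 10]{BCO}). Write the metric as $dt^2+g_t$ near it. The equation $\Ric=0$ determines the Taylor series of $g_t$ from $g_0$ and $\dot g_0=0$, so $g_{-t}=g_t$. This local reflection extends to an isometry of $N$ \cite[Chapter VI]{KN}, contrary to the choice of $x_0$.

Thus $V=TN$. By analyticity, the above operators span the holonomy algebra of $N$ \cite[Chapter III]{KN}. So $\Pi Y$ extends to a parallel field on $N$, which vanishes since $b_1(N)=0$. This proves (\ref{1.16}).

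Extend $\Pi$ to a smooth field of orthogonal projections near $x_0$. By (\ref{1.16}) and compactness, there are $r_*$, $C$ and a neighborhood of $x_0$ on which
\begin{align}\label{1.17}
|Y|^2\le C\sum_{r\le r_*}|I_r|^2\quad\text{whenever }\tr(\Pi P)\ge l-\frac32\text{ and }|\Pi Y|^2\ge\frac{|Y|^2}{4p}.
\end{align}
Let $0\le\chi\le1$ be supported in this neighborhood, with $\chi(x_0)>0$. Set
$$\phi_{x_0}(x,P)=\chi(x)\max\Big\{0,\ \tr(\Pi P)-\frac{\tr P}{4p}-l+\frac12\Big\}.$$
This function satisfies (i), and $\phi_{x_0}(x,1)=\chi(x)/4$. The difference in (iii) is at most $|Y|^2$, and it is positive only under the conditions of (\ref{1.17}). So (iii) holds too.

The saturations of the sets $\{\chi>0\}$ so obtained form an open cover of $Z$. Let $\phi$ be the sum of the $\phi_{x_0}$ over a finite subcover, with $\phi=0$ if $Z$ is empty.
\end{proof}

We can now state the main estimate.

\begin{prop}\label{t1.6}
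Suppose that no leaf is flat, and let $0<\gamma\le1$. There are constants $C_1,C_2\ge1$ such that the function
$$\Upsilon=-\phi(\pi,P)+\frac\gamma p\tr P+C_1(1+\tr P)\beta ,$$
defined on every framed manifold, has the following property. Consider any move, a compact set $K$ in the interior of $W'$, continuous functions $w\le1$ and $\sigma\ge0$, and a number $0<\kappa\le1/C_2$. If
$$g'\succ w+\kappa\Upsilon+C_2\kappa a^2+\Big(1+\frac{\tr P}p\Big)\sigma\quad\text{on }K,$$
then
$$g'\succ w+\kappa\Upsilon'+\Big(1+\frac{\tr P'}p\Big)\sigma\quad\text{on }K .$$
\end{prop}

\begin{proof}
We work on $(W',g')$. Set $h^2=|\nabla Y|^2+\beta'|Y|^2$, $\psi=\phi(\pi,P)-\phi(\pi,P')$ and $\ve=\gamma/(p(2C_0+5))$. Lemmas \ref{t1.4} and \ref{t1.5} give a constant $C_\ve$ with
\begin{align}\label{1.18}
\int\psi v^2\le\ve\int|Y|^2\left(v^2+|\mD v|^2\right)+C_\ve\int h^2v^2 .
\end{align}
Take $C_1=C_\ve+26$ and $C_2=16(1+p)C_1$. Let $w_2$ be the lower bound to be proved, and set
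$$w_1=w_2+\frac{|Y|^2}p\sigma+\kappa\Big(-\psi+\frac\gamma p|Y|^2+C_1h^2\Big).$$
Since $\tr P-\tr P'=|Y|^2$, Lemma \ref{t1.3} gives
$$(1+\tr P)\beta-(1+\tr P')\beta'\ge h^2-16(1+p)a^2 .$$
Thus the hypothesis implies $g'\succ w_1$. From $w\le1$, $|Y|\le1$ and $\kappa C_2\le1$ we also have
\begin{align}\label{1.19}
|Y|^2w_1\le2|Y|^2(1+\sigma)+h^2 .
\end{align}

Let $\chi_1=\sqrt{2\ve\kappa}\,|Y|$ and $\chi_0=(1-\chi_1^2)^{1/2}$. Then $|d\chi_0|^2\le|d\chi_1|^2\le2\ve\kappa|\nabla Y|^2$, and
$$Q(v)=Q(\chi_0v)+Q(\chi_1v)-4\int\left(|d\chi_0|^2+|d\chi_1|^2\right)v^2 .$$
Estimate the first term by $g'\succ w_1$. Estimate the second by (\ref{1.13}), using $|\mD(\chi_1v)|^2\ge\frac12\chi_1^2|\mD v|^2-4|d\chi_1|^2v^2$. For some $\ve'>0$ and all $v$ supported near $K$, this gives
$$Q(v)\ge\int(w_1+\ve')v^2+\ve\kappa\int|Y|^2|\mD v|^2-2\ve\kappa\int\left(|Y|^2(w_1+C_0)+12h^2\right)v^2 .$$
By (\ref{1.18}) and (\ref{1.19}), the right side is at least
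$$\int\Big(w_1+\ve'+\kappa\psi-\ve\kappa(2C_0+5)|Y|^2-\kappa C_1h^2-4\ve\kappa|Y|^2\sigma\Big)v^2 .$$
This is at least $\int(w_2+\ve')v^2$, by the choice of $\ve$.
\end{proof}

\subsection{The Connes fibration}\label{s1.5}

In this subsection $g_1^F$ is any metric on $F$ which is $C^\infty$-close to $g^F$. We call a Riemannian manifold $(W,g)$ with a map $\pi:W\to M$ \emph{$\eta$-split} at $z$ if the following holds. A neighborhood of $z$ can be identified with a neighborhood of $(\pi(z),0)$ in the product of the leaf through $\pi(z)$ with a Euclidean space. Under this identification, the $2$-jets of $g$ and $\pi$ at $z$ differ by at most $\eta$ from those of the product metric, formed with $g_1^F$, and of the projection to the leaf.

\begin{prop}\label{t1.7}
Let $(M,F)$ be locally enlargeable, or area enlargeable with $n$ even. There is $r_0>0$ such that for every $\eta>0$ one can find the following:
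\begin{itemize}
\item an oriented Riemannian manifold $(\mP,g)$, of dimension depending only on $n$ and $p$, with a free isometric action of a torus $\bT=(S^1)^q$;
\item an invariant map $\pi:\mP\to M$;
\item an equivariant map $\Psi_0$ from $\mP$ to an orthogonal representation $\bV$ of dimension $\dim(\mP/\bT)$.
\end{itemize}
With $\mP_c=\{|\Psi_0|\le c\}$, they satisfy:

{\rm (i)} $\mP_4$ is compact, and the section $\Psi_0$ of $\mP\times_\bT\bV$ has non-zero Euler number;

{\rm (ii)} on $\mP_4$, one has $|d\Psi_0|\le\eta$, and $\mP$ is $\eta$-split;

{\rm (iii)} the $5r_0$-neighborhood of each orbit in $\mP_4$ has an equivariant map $\vartheta$ to $\bT$ with $|d\vartheta|\le\eta$.
\end{prop}

\begin{proof}
Take a triple as in Definition \ref{t0.1}, with $\ve$ small. We may assume that $\widetilde M$ is connected and that $T\widetilde M/F$ is oriented. Let $x_\infty$ be the value of $f$ at infinity, chosen arbitrarily if $\widetilde M$ is compact.

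We first define an oriented Euclidean bundle $V_0$ of rank $n$, with a connection and a section $\psi_0$. In the locally enlargeable case, remove $f^{-1}(x_\infty)$, let $V_0$ be trivial, and let $\psi_0$ be $f$ followed by stereographic projection from $x_\infty$. In the area enlargeable case, let $V_0=f^*TS^n$. Let $\psi_0$ be a unit vector at $x_\infty$ times a smooth proper function which has gradient at most $\ve$ and vanishes near the closure of $\{f\ne x_\infty\}$. In both cases $|\psi_0|$ is proper, and the Euler number is $\pm\deg f$ or $\pm2\deg f$. On $\{|\psi_0|\le7\}$, the restrictions of $R^{V_0}$ and $\nabla\psi_0$ to $F$ are $O(\ve)$.

Let $\mM\to\widetilde M$ be the Connes fibration (\cite{Co}, cf. \cite[\S2.1]{Z17}). Its fiber over $x$ is the nonpositively curved symmetric space of Euclidean metrics $h$ on $T_x\widetilde M/F_x$. A foliation chart $(x,y)$, with $y$ transverse, gives coordinates $(x,y,h)$ on $\mM$. The sets on which $y$ and $h$ are constant are the plaques of a foliation $\mF$ lifting $F$.

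Let $\mF_2^\perp$ be the vertical tangent bundle, with its natural metric. Give it a Euclidean connection which is trivial along $\mF$ in these charts. Let $h_0$ be the section of $\mM$ defined by the metric on $TM$. Set
$$V=V_0\oplus\mF_2^\perp,\qquad \psi=\left(\psi_0,\ \ve\exp_h^{-1}h_0\right).$$
Then $|\psi|$ is proper, and the Euler number is unchanged up to sign. Since $\exp_h^{-1}$ is $1$-Lipschitz, the restrictions of $R^V$ and $\nabla\psi$ to $\mF$ are $O(\ve)$ on $\{|\psi|\le7\}$.

Choose a complement $\mF_1^\perp$ of $\mF\oplus\mF_2^\perp$. It is isomorphic to the pull-back of $T\widetilde M/F$, so it has the tautological metric $h$. Give $\mM$ the metric
$$g_1^F\oplus s^4h\oplus s^2g^{\mF_2^\perp}.$$
Dilate $y$ by $s^2$ and $h$ by $s$ about any point. As $s\to\infty$, the metric then converges in $C^\infty$ to the product of a plaque with a Euclidean space, and the map to $M$ converges to the projection onto the plaque. The convergence is uniform on $\{|\psi|\le6\}$. For large $s$, this set thus has bounded geometry, with bounds independent of $\ve$, and $|R^V|+|\nabla\psi|=O(\ve)$ on it.

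We next smooth the connection. Cover $\{|\psi|\le5\}$, with bounded multiplicity, by balls of a small fixed radius. Choose subordinate functions $\chi_i$ with bounded derivatives and $\sum\chi_i^2=1$. Trivialize $V$ by radial transport over concentric balls of a larger fixed radius. The connection forms are $O(\ve)$. So for nearby balls the transition functions are $O(\ve)$-close in $C^1$ to constant orthogonal matrices $g_{ij}=g_{ji}^{-1}$.

The trivializations, multiplied by the $\chi_i$, embed $V$ isometrically in a trivial bundle. Near the $k$-th ball, this embedding is $O(\ve)$-close in $C^1$ to $\jmath_k=(\chi_ig_{ik})_i$, which satisfies $\jmath_k^*\jmath_k=1$ and $\jmath_k^*d\jmath_k=0$. The symmetric matrix $(\chi_i\chi_jg_{ij})$ is $O(\ve)$-close to $\jmath_k\jmath_k^*$ in every $C^r$. Identify $V$, by the polar part of the projection, with the spectral subbundle of this matrix for the eigenvalues near $1$, and use the induced connection. Then $|\nabla\psi|$ is still $O(\ve)$. Over each ball of some fixed radius $10r_0$, the bundle $V$ now has an orthonormal frame whose connection form is $O(\ve)$ in every $C^r$.

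Let $\mP$ be the oriented orthonormal frame bundle of $V$ over $\{|\psi|<5\}$, with group $G$. Give it the connection metric, using $L^2$ times a bi-invariant metric on $G$. Let $\bT\subset G$ be a maximal torus. Set
$$\bV=\bR^{\dim\mM}\oplus\mathfrak g/\mathfrak t,\qquad\Psi_0=(\psi,0).$$
The Euler number is multiplied by $\chi(G/\bT)\ne0$, which gives (i). Take $L$ large, then $\ve$ small, and then $s$ large. In the above frames the metric of $\mP$ is as close as we wish to a product, and the fibers are as close as we wish to flat. This gives (ii). For (iii), use in such a frame the nearest point projection of $G$ to a coset of $\bT$.
\end{proof}

\subsection{Maps to spheres}\label{s1.6}

We keep the notation of Proposition \ref{t1.7}. Let $A$ be a closed oriented manifold with a free $\bT$-action. Then $E=\mP\times_\bT A$ is a bundle over $A/\bT$ with fiber $\mP$. We write $E_c=\mP_c\times_\bT A$.

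\begin{prop}\label{t1.8}
Let $\widehat g\ge g$ be an invariant metric on $\mP$, and let $R\ge r_0$. Suppose that, for $\widehat g$, every $r_0$-separated subset of a closed ball of radius $20R$ centered in $\mP_3$ has at most $D$ points. Suppose that $\eta$ is small enough in terms of $R$ and $D$.

Then there are a manifold $A$, a constant $C'$, and at most $D^{2q+1}$ smooth functions $u_i$ on $E$, supported in $E_3$ and with $|du_i|_{\widehat g}\le2$ along the fibers, with the following property. For any smooth functions $u_i'$ with $|u_i'-u_i|\le R/2$, there is a smooth map $f':E\to S^{\dim E}$ of non-zero degree, constant outside the interior of $E_2$, such that
$$|f'_*v|\le C'\max_i|du_i'(v)|\quad\text{for all $v$ tangent to the fibers.}$$
\end{prop}

\begin{proof}
All distances refer to $\widehat g$. Choose a maximal $r_0$-separated family of orbits in $\mP_3$. Color them with $D$ colors so that orbits of the same color are more than $20R$ apart. For the $a$-th orbit, choose an invariant smooth function $\chi_a\ge0$, positive on its closed $r_0$-neighborhood and supported in its $2r_0$-neighborhood. Let $\vartheta_a=(\vartheta_{a,1},\dots,\vartheta_{a,q})$ be given by Proposition \ref{t1.7}(iii). With $N=D^2$, set
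$$\Psi_j=\Big(\sum_{a\text{ of color }c}\chi_a\vartheta_{a,j}^{\,k}\Big)_{1\le c,k\le D}:\mP\to\mathbf C^N,\qquad1\le j\le q .$$
This map is equivariant, when the $j$-th circle acts on the coordinate $(c,k)$ with weight $k$ and the other circles act trivially.

Let $z\in\mP_2$, and let $\mathfrak m$ be a probability measure on the closed ball of radius $5R$ about $z$. We claim that
\begin{align}\label{1.20}
\int\Psi_j\,d\mathfrak m\ne0\qquad(1\le j\le q).
\end{align}
Some $\chi_a\mathfrak m$ is non-zero, and no other $\chi_{a'}$ of the same color meets the ball. The coordinates of that color in (\ref{1.20}) are the moments of orders $1,\dots,D$ of the image of $\chi_a\mathfrak m$ under $\vartheta_{a,j}$. The ball is covered by $D$ balls of radius $r_0$, so this image is carried by $D$ arcs of length at most $2r_0\eta$. For a probability measure on the circle with at most $D$ atoms, these moments cannot all vanish, by the Vandermonde determinant. By weak compactness, the same holds for measures carried by $D$ sufficiently short arcs. This proves (\ref{1.20}).

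Let $A=(S^{2N-1})^q$ with the Hopf actions. If necessary, multiply $A$ by a circle with trivial action, so that $d=\dim E$ is odd. The map $(\Psi_0,\dots,\Psi_q)$ induces a fiber preserving map
$$\Psi:E_2\longrightarrow\mT=\left(\bV\times(\mathbf C^N\setminus0)^q\right)\times_\bT A .$$
Let $\omega_j$ and $\omega_j'$ be invariant one-forms on the $j$-th copies of $S^{2N-1}$ and $\mathbf C^N\setminus0$, each equal to $1$ on the generator of the $j$-th circle. Then $(d\omega_j)^N=(d\omega_j')^N=0$. So
$$\gamma_j=(\omega_j-\omega_j')\wedge\sum_{k=0}^{N-1}(d\omega_j)^k\wedge(d\omega_j')^{N-1-k}$$
is closed, and it descends to $\mT$. Let $U$ be a Thom form of $\bV\times_\bT A$, supported where the $\bV$-component has norm less than $1$.

The class of $\Psi^*U$ is pulled back from the compactly supported Euler class on $\mP/\bT$. On the fibers $A$ of $E\to\mP/\bT$, the form $\Psi^*\gamma_j$ restricts to the volume form $\omega_j\wedge(d\omega_j)^{N-1}$ of the $j$-th sphere. Hence
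$$\int_{E_2}\Psi^*(U\wedge\gamma_1\wedge\dots\wedge\gamma_q)\ne0 ,$$
where the volume form of the extra circle is included if that circle is present.

By a theorem of Serre \cite{Se}, a non-zero multiple of any rational class of odd degree $d$ on a finite complex is induced by a map to $S^d$. Apply this to the Thom space of $\mT$ over its zero section, which has the homotopy type of a finite complex. We get a smooth map $f_0:\mT\to S^d$, constant where the $\bV$-component has norm at least $1$, such that $f_0\circ\Psi$ has non-zero degree.

It remains to replace $\Psi$ by an average. Choose a maximal $R$-separated set $\{z_b\}$ in $\mP_2$, and color it with $D$ colors in the same way as above. For each color $c$, choose a smooth function $u_c\ge0$ with $|du_c|_{\widehat g}\le2$. We take it to be at least $2R$ within distance $R$ of the points of color $c$, and supported within distance less than $5R$ of them.

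The base $A/\bT$ is covered by $N^q$ open sets over which $A$ is trivial. Choose subordinate smooth functions $0\le\rho_\nu\le1$ with $\max_\nu\rho_\nu=1$. Using the $\nu$-th trivialization of $E$, set $u_i=\rho_\nu u_c$ for $i=(\nu,c)$. A point $z$ with $u_i(z)>0$ is within $5R$ of a unique point of color $c$ in its fiber. Call that point $z_i$. It is locally constant along the fibers.

Let $\chi:\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,R]$ and to $1$ on $[3R/2,\infty)$. On $E_2$, set
$$\Psi'=\frac{\sum_i\chi(u_i')\Psi(z_i)}{\sum_i\chi(u_i')} .$$
The denominator is at least $1$. By (\ref{1.20}), $\Psi'$ and the linear homotopy from $\Psi$ to $\Psi'$ take values in a compact subset of $\mT$ which does not depend on the $u_i'$. Where $|\Psi_0|\ge3/2$, the $\bV$-component of this homotopy has norm at least $1$, because $|d\Psi_0|\le\eta$. Thus $f'=f_0\circ\Psi'$, extended by a constant, has the required properties.
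\end{proof}

\subsection{Completion of the proof}\label{s1.7}

We need two elementary facts about foliations. We write $\Div^F$ for the divergence along the leaves.

\begin{lemma}\label{t1.9}
{\rm (i)} Let $\psi\ge0$ be continuous on $M$. Let $K$ be compact, and suppose that every leaf meeting $K$ meets $\{\psi>0\}$. Then there is $\zeta\in\Gamma(F^*)$ such that $\psi+2\Div^F\zeta$ is nonnegative on $M$ and positive on $K$.

{\rm (ii)} For every $\Lambda\ge1$ there is a smooth function $\mu:M\to[1,\Lambda]$, equal to $1$ near $Z$ and to $\Lambda$ where $|\Ric^F|\ge\Lambda^{-2}$, such that the first two leafwise derivatives of $\log\mu$ are bounded by $\Lambda^{-2}$.
\end{lemma}

\begin{proof}
(i) Let $O$ be the set of points at which some nonnegative function $\psi+2\Div^F\zeta$ is positive. It contains $\{\psi>0\}$. Let $x\in O$, and let $x'$ lie on the same plaque of a cubical foliation chart. Choose bump functions $\chi$ near $x$ and $\chi'$ near $x'$ with equal integrals on each plaque. Then $\chi'-\chi=2\Div^F\zeta'$ for some $\zeta'$ supported in the chart. Adding a small multiple of $\zeta'$ to $\zeta$ shows that $x'\in O$. Thus $O\supseteq K$, and a finite average proves (i).

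(ii) Fix a finite partition of unity $\{\rho_a\}$ subordinate to foliation charts. Let $K$ be compact and disjoint from $Z$. As $Z$ is saturated, there are smooth functions $0\le\tau_a\le1$ of the transverse coordinates such that $\chi=\sum\rho_a\tau_a$ equals $1$ near $K$ and $0$ near $Z$. The leafwise derivatives of $\chi$ are bounded independently of $K$.

Start with $K=\{|\Ric^F|\ge\Lambda^{-2}\}$, and repeat with the support of $\chi$ in place of $K$. The differentials of the resulting functions have disjoint supports. Let $\overline\chi$ be the average of sufficiently many of them, and set $\mu=\Lambda^{\overline\chi}$.
\end{proof}

Suppose first that some leaf is flat. Its universal cover contains Euclidean balls $B^p(r)$ of every radius. These are simply connected, so the map of such a ball to $M$ extends to a local diffeomorphism $B^p(r)\times B^{n-p}\to M$ taking the slices into leaves. After shrinking $B^{n-p}$, the metrics of the slices are close to Euclidean. Collapsing the boundary gives a map of degree one to $S^n$ which is $O(1/r)$-contracting along the slices. Thus $(M,F)$ is locally enlargeable.

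Now suppose that $k^F\ge0$, that no leaf is flat, and that $(M,F)$ is locally enlargeable or area enlargeable. We derive a contradiction. In the second case we may assume that $n$ is even. Indeed, one can replace $M$ by $M\times S^1$, with the leaves contained in the slices $M\times\{{\rm pt}\}$, and $f$ by its smash product with the identity of $S^1$.

\smallskip
\emph{Step 1: the constants and the initial metric.}
By Lemmas \ref{t1.5}(ii) and \ref{t1.9}(i), there are $\zeta_1\in\Gamma(F^*)$ and $0<\gamma\le1$ such that $\phi(\cdot,1)+2\Div^F\zeta_1$ is nonnegative on $M$ and at least $4\gamma$ near $Z$. Let $C_1$, $C_2$ be given by Proposition \ref{t1.6}. For $m$ as in Lemma \ref{t1.1}, set $\theta=1/m$ and $\kappa=\theta/(4C_2)$.

Let $\Lambda\ge1$, with $\mu$ as in Lemma \ref{t1.9}(ii). On the manifold $\mP$ of Proposition \ref{t1.7}, put $\widehat g=\mu^2g$. If $g_1^F$ is close enough to $g^F$ and $\eta$ is small, then $|\Ric_{\widehat g}|\le C\Lambda^{-2}$ on $\mP_4$, with $C$ independent of $\Lambda$. By the Bishop--Gromov inequality, for $R\ge2$ and small $\eta$, the hypothesis of Proposition \ref{t1.8} holds with some $D\le CR^Ce^{CR/\Lambda}$. Thus there is $c_0>0$, independent of $\Lambda$, such that
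\begin{align}\label{1.21}
R=c_0\Lambda m\quad\text{gives}\quad D^{2q+1}\le2^m\quad\text{for all large }m .
\end{align}

The stretching in Step 2 will cost at most
$$w_0=C_3\,\theta\mu^3/\Lambda ,$$
where $C_3$ depends only on $c_0$ and $\dim\mP$. Fix $\Lambda\ge4C_2C_3/\gamma$. Then $w_0\le\gamma\kappa$ near $Z$. So there is an open set $O\supseteq Z$, independent of $m$, on which
$$\kappa\left(\phi(\cdot,1)+2\Div^F\zeta_1\right)\ge w_0+3\gamma\kappa .$$
By Lemma \ref{t1.9}(i), choose $\zeta_2$ such that $|\Ric^F|^2+2\Div^F\zeta_2$ is nonnegative on $M$ and positive on $M\setminus O$. Fix $t_0>0$, independent of $m$, with
$$t_0\theta\left(|\Ric^F|^2+2\Div^F\zeta_2\right)\ge w_0+3\gamma\kappa\quad\text{on }M\setminus O .$$
Set
$$g_1^F=g^F-t_0\theta\Ric^F,\qquad\xi_1=t_0\theta\left(\zeta_2-\tfrac14dk^F|_F\right)+\kappa\zeta_1 .$$
The first variation of the scalar curvature in the direction $-\Ric$ is $|\Ric|^2+\frac12\Delta k$. Since $k^F\ge0$, we obtain along the leaves
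\begin{align}\label{1.22}
k(g_1^F,\xi_1)+\kappa\phi(\cdot,1)\ge w_0+3\gamma\kappa-O(\theta^2)\quad\text{on }M .
\end{align}

Apply Proposition \ref{t1.7} to $g_1^F$. Let $\lambda:T\mP\to\pi^*F$ be the polar part of the $F$-component of $d\pi$, with respect to $g$ and $g^F$. Let $\mE_1=\ker\lambda$, with the projected Levi-Civita connection. For small $\theta$ and $\eta$, this is an invariant framing near $\mP_3$. It has $P=1$ and $\beta=O(\theta^2+\eta^2)$, and it satisfies (\ref{1.11}) with $C_0-\frac12$ in place of $C_0$.

We fix $m$ large and then $\eta$ small. Then (\ref{1.21}) holds, Proposition \ref{t1.8} applies, and $w_0+\gamma\kappa\le1$. Extending $\xi_1$ to $TM$ and pulling it back, we get from (\ref{1.22}) that
\begin{align}\label{1.23}
g\succ w_0+\gamma\kappa+\kappa\Upsilon\quad\text{on }\mP_2 .
\end{align}

\smallskip
\emph{Step 2: stretching.}
Let $A$, $E$ and $u_i$ be given by Proposition \ref{t1.8}. Replace $\mP$ by the double of a compact invariant domain containing $\mP_3$ in its interior, with an invariant metric equal to $g$ near $\mP_3$. Extend the $u_i$ by zero. The fibers of $E$ are now closed.

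We work along the fibers. If $g\succ w$ on $E_2$ in every fiber, with $w$ continuous on $E$, then the function $\varphi$ of Section \ref{s1.1} can be chosen smooth on $E$. This follows from a partition of unity on the base, since $k(g,d\varphi)$ is concave in $\varphi$.

Set $u_i^{(0)}=u_i$. In round $j=0,1,2,\dots$, we treat each index $i$ in turn. Apply Lemma \ref{t1.1} to the current metric and to $u_0=4u_i^{(j)}$, with $8\Lambda$ and $2^jR$ in place of $\Lambda$ and $R$. Call the resulting function $u_i^{(j+1)}$. As $\theta/4=C_2\kappa$, Proposition \ref{t1.6} with $\sigma=0$ applies to this stretch. Thus the inequality $g\succ w+\kappa\Upsilon$ on $E_2$ persists, with $w$ lowered by the error term of (\ref{1.3}).

Let $g_j$ be the metric at the start of round $j$. The metrics increase, so $|du_0|_{g_j}\le8\mu$ throughout the round. Each stretch subtracts $X\otimes X$ from the inverse metric, so $\sum|X|^2_{g_j}\le\dim\mP$, the sum being over the round. By (\ref{1.21}), a round has at most $2^m$ stretches. The errors of all rounds therefore add up to at most
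$$\sum_{j\ge0}\frac{8C\Lambda}{\theta\,4^jR^2}\cdot8\mu\left(64\mu^2\dim\mP+1\right)\le C_3\frac{\theta\mu^3}\Lambda=w_0 ,$$
which defines $C_3$. After $j\ge1$ rounds, (\ref{1.23}) gives
\begin{align}\label{1.24}
g_j\succ\gamma\kappa+\kappa\Upsilon\quad\text{on }E_2\text{, in every fiber.}
\end{align}
The functions $u_i'=4^{-j}u_i^{(j)}$ satisfy $|u_i'-u_i|\le R/2$ and $|du_i'|_{g_j}\le4^{-j}$. So Proposition \ref{t1.8} gives a map $f':E\to S^d$, with $d=\dim E$, which is $4^{-j}C'$-Lipschitz along the fibers. Here $C'$ and $d$ do not depend on $j$.

Choose a horizontal distribution on $E$, and add to $g_j$ the lift of $s^2$ times a metric on $A/\bT$. Extend the framing by adding the tangent bundle of the base to $\mE_1$, and by extending the connection of $\mE_1$ in the horizontal directions. As $s\to\infty$, the local geometry tends to that of the product of a fiber with a Euclidean space. In particular, $\beta$ and $k(g,d\varphi)$ tend uniformly to their fiberwise values, and (\ref{1.11}) holds for large $s$.

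Taking first $j$ and then $s$ large, we obtain a metric $g$ on $E$, framed near $E_2$, with
\begin{align}\label{1.25}
g\succ\gamma\kappa+\kappa\Upsilon\quad\text{on }E_2 ,
\end{align}
and for which the Lipschitz constant of $f'$ is as small as we wish.

\smallskip
\emph{Step 3: descent.}
Let $x_1,\dots,x_d$ be the components of $f'$ under stereographic projection from the constant value that $f'$ takes outside $E_2$. Let $W\subset E_2$ be the set where $|x|\le r$, for a regular value $r$ between $3d$ and $4d$. Set
$$\sigma_i=\frac{\gamma\kappa}{2d},\qquad\Phi_i=\sqrt{\sigma_i}\,\tan x_i,\qquad U_i^\pm=\{\pm x_i>2\},$$
with $\Phi_i=\pm\infty$ where $\pm x_i\ge\pi/2$. By Step 2 we may assume that $2|dx_i|\le\sqrt{\sigma_i}$ on $W$. Then this is a cubical datum, and (\ref{1.25}) gives
\begin{align}\label{1.26}
g\succ\kappa\Upsilon+\Big(1+\frac{\tr P}p\Big)\sum_{i\le\dim W}\sigma_i\quad\text{on the core.}
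\end{align}

Suppose that (\ref{1.26}) holds and $\dim W\ge2$. Since $1\le1+\tr P/p\le2$ and $C_2\kappa\le1$, Lemma \ref{t1.2} provides a cut with
$$g'\succ\kappa\Upsilon+C_2\kappa a^2+\Big(1+\frac{\tr P}p\Big)\sum_{i\le\dim W'}\sigma_i'\quad\text{on the new core.}$$
By Proposition \ref{t1.6}, (\ref{1.26}) holds on $W'$.

After $d-1$ cuts we reach $\dim W=1$. Then $\tr P\le1$, so $\Upsilon\ge0$ by Lemma \ref{t1.5}(i). Thus there is a function $\varphi$ with $2\varphi''-\varphi'^2>\sigma_1$ on the core, where primes now denote derivatives in arc length. As the degree is non-zero, the core contains the closure of an interval along which $\Phi_1$ runs from $-\infty$ to $+\infty$. On this interval, $y=\varphi'-\Phi_1$ satisfies
$$2y'\ge(\varphi'+\Phi_1)\,y\quad\text{almost everywhere.}$$
Since $y$ is positive near the initial point, it stays positive. But $y$ tends to $-\infty$ at the other end. This contradiction proves Theorem \ref{t0.2}.

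\section{Proof of Theorem \ref{t0.3}}\label{s2}

(i) On $T^4=(\bR/2\pi\mathbf Z)^4$, with coordinates $x_1,x_2,y_1,y_2$, let $F$ be spanned by the commuting fields $\partial_{x_i}+\sin y_i\,\partial_{y_i}$, $i=1,2$. Let $g^F$ be the restriction of
$$dx_1^2+dx_2^2+(\cos y_1\,dx_1+\cos y_2\,dx_2)^2 .$$
On each leaf, $x_1,x_2$ are local coordinates. The form $-\cos y_1\,dx_1-\cos y_2\,dx_2$ is locally the differential of a function with Hessian ${\rm diag}(\sin^2y_1,\sin^2y_2)$. The leaf is locally isometric to the graph of this function, so
$$k^F=\frac{2\sin^2y_1\,\sin^2y_2}{(1+\cos^2y_1+\cos^2y_2)^2} .$$

(ii) Let $\bR^4$ act by translations on $T^4$ and on $S^4=\bR^4\cup\{\infty\}$. The diagonal action on $T^4\times S^4$ is real analytic and locally free. Let $F$ be tangent to its orbits. Denote points of $T^4\times S^4$ by $(x,y)$, and set
$$g^F=\psi(y)^2\,|dx|^2,\qquad\psi(y)=1+\frac1{1+|y|^2} .$$
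The function $\psi$ is real analytic on $S^4$. The leaf $T^4\times\{\infty\}$ is flat. Every other leaf is isometric to $(\bR^4,\psi^2|dy|^2)$, and on it
$$k^F=-6\psi^{-3}\Delta\psi=48\left(2+|y|^2\right)^{-3}>0 .$$

On the covering $\bR^4\times S^4$, the diffeomorphism $(x,y)\mapsto(x,y-x)$ takes the leaves to the slices $\bR^4\times\{{\rm pt}\}$. Take an $\ve$-Lipschitz map $\bR^4\to S^4$ of degree one which is constant near infinity. Its smash product with the identity of $S^4$ is a map to $S^8$ of degree one, constant near infinity and $O(\ve)$-contracting along the leaves. Hence the foliation is enlargeable. \qed

\end{document}
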